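\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calO{\mathcal{O}}
\def\calW{\mathcal{W}}
\def\gothm{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\Matrix}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
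\newcommand{\MATRIX}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Slopes over boundary disks via two trace maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and a definite quaternion algebra split at $p$. Wan, Xiao, and Zhang showed that, for a nebentypus of conductor $p^m$ with $m\geq 4$, the $i$th $U_p$-slope lies between $\lfloor i/t\rfloor$ and $\lfloor i/t\rfloor+1$, where $t$ is the dimension in weight two. We deduce this, for all $m\geq 3$, from one character sum and one row operation on a $2\times2$ block matrix. Classical and overconvergent forms are treated at once, without a classicality theorem. The same computation yields the sharp lower bound for the Newton polygon and the decomposition of the spectral curve over a closed boundary disk.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

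\section{Introduction}

Fix a prime $p$, a tame level $N$ prime to $p$, a weight $k+1\geq2$, and a Dirichlet character $\varepsilon$ of conductor $p^m$. The \emph{slopes} of $S_{k+1}(\Gamma_0(p^mN);\varepsilon)$ are the valuations of the eigenvalues of $U_p$, where $v(p)=1$. A question of Coleman and Mazur \cite{CM} and a computation of Buzzard and Kilford \cite{BK} suggested that these slopes are very regularly spaced when $m$ is large. The first result of this kind for arbitrary $p$ is the main theorem of Wan, Xiao, and Zhang \cite[Theorem~B]{WXZ}, which concerns the forms that come from a definite quaternion algebra. Our purpose is to give a short proof of that theorem and of its version in families.

\subsection{Main results}
Let $D$ be a definite quaternion algebra over $\QQ$, split at $p$. Let $K$ be a level of type $\Gamma_0(p^m)$ at $p$, with class number $t$, and let $\psi$ be a character of $\ZZ_p^\times$ of conductor exactly $p^m$. We assume Hypothesis~\ref{H:small}, a slightly weaker form of the smallness condition imposed in \cite[\S3.1]{WXZ}.

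Write $\omega$ for the Teichm\"uller character and $\langle x\rangle=x/\omega(x)$. The \emph{boundary disk} $\calW_\psi$ is the closed disk of weights $x\psi\langle x\rangle^w$, $w\in\calO_{\CC_p}$. Let $S_w$ be the space of overconvergent forms of level $K$ and of this weight. For $w=k-1$ it contains the classical space $S^D_{k+1}(K;\psi\omega^{1-k})$, which has dimension $kt$.

\begin{thm}\label{T:A}
Suppose that $m\geq3$. Let $a_0\leq a_1\leq\cdots$ be the $U_p$-slopes, with multiplicity, either on $S^D_{k+1}(K;\psi\omega^{1-k})$ for some $k\geq1$, or on $S_w$ for some $w\in\calO_{\CC_p}$. Then for all $i$,
\[
\lfloor i/t\rfloor\leq a_i\leq\lfloor i/t\rfloor+1 .
\]
\end{thm}

See Theorem~\ref{T:slopes} for the proof. If $\ell\,\|\,N$, $D$ has discriminant $\ell$, and $K$ is the group of units of a completed Eichler order of level $p^mN/\ell$, then the Jacquet--Langlands correspondence identifies $S^D_{k+1}(K;\varepsilon)$ with $S_{k+1}(\Gamma_0(p^mN);\varepsilon)^{\ell\text{-new}}$ as a $U_p$-module. Thus the classical case of Theorem~\ref{T:A} with $m\geq4$ is \cite[Theorem~B]{WXZ}.

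The sharp form of the result involves the weight two spaces $S_2^D(K;\psi\omega^{-2n})$, $n\geq0$. Let $\alpha_{n,0},\dots,\alpha_{n,t-1}$ be the \emph{Hodge slopes} of $U_p$ on this space, that is, the valuations of its elementary divisors on the lattice of integral-valued forms. Let $\lambda_s$ be the sum of the $s$ smallest of all the numbers $n+\alpha_{n,r}$. Let $\mu_n$ and $\nu_n$ be the multiplicities of $0$ and $1$ as $U_p$-slopes on the same space, and put $\nu_{-1}=0$.

\begin{thm}\label{T:B}
Suppose that $m\geq3$.
\begin{enumerate}
\item For every $w\in\calO_{\CC_p}$, the Newton polygon of $U_p$ on $S_w$ lies on or above the polygon joining the points $(s,\lambda_s)$, and it passes through $(nt,\lambda_{nt})$ for every $n\geq0$.
\item The spectral curve over $\calW_\psi$ is a disjoint union $Z_0\sqcup Z_{(0,1)}\sqcup Z_1\sqcup Z_{(1,2)}\sqcup\cdots$, where the subscript is the range of the slope. Each piece is finite and flat over $\calW_\psi$, and
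\[
\deg Z_n=\nu_{n-1}+\mu_n,\qquad \deg Z_{(n,n+1)}=t-\mu_n-\nu_n.
\]
\end{enumerate}
\end{thm}

The two parts are Theorems~\ref{T:Hodge} and~\ref{T:decomposition}. They contain \cite[Theorem~6.17(1),(3)]{WXZ} and \cite[Theorem~6.22]{WXZ}. Part (2) of \cite[Theorem~6.17]{WXZ}, an intermediate assertion about individual coefficients of the characteristic series, needs a small correction. In Remark~\ref{R:coefficient} we determine exactly when it holds. We do not revisit Theorems~C and~D of \cite{WXZ}, which are complements on individual slopes and on residual representations.

\subsection{Idea of the proof}
The operator $U_p$ is a trace map $\tau$ to a conjugate level, followed by the substitution $z\mapsto pz$. There is also a trace map $\tau'$ in the opposite direction. Since $\psi$ is primitive, $\tau'\tau=p$, and this holds \emph{exactly, on the whole space of overconvergent forms, for every $w$}. Both traces are triangular modulo $p^2$ with respect to the degree in $z$. So we can invert the part of $\tau$ in degrees $<n$ at the cost of one factor of $p$, and one factor of $p$ is left over. A row operation then splits $\det(1-p^{-n}XU_p)$, up to a constant and modulo $p$, into two factors, and Theorem~\ref{T:A} can be read off.

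\subsection{Relation with earlier works}
In \cite{WXZ}, the slope bound comes at the end of a comparison with weight two. That comparison uses bases adapted to Hodge polygons, tables of error terms, and a second Atkin--Lehner relation with coefficients in $\calO[w]/(p^2w)$. Our proof of Theorem~\ref{T:A} uses neither weight two nor Hodge polygons. They enter only in Theorem~\ref{T:B}, whose statement involves them, and there a congruence modulo $p$ is enough.

A second proof comes from the halo theorem of Liu, Wan, and Xiao; see \cite[Theorem~1.3 and Corollary~1.8]{LWX}. It rests on an estimate for $U_p$ in the Mahler basis over the Iwasawa algebra, for which Johansson and Newton \cite{JN} found a conceptual proof. Classicality and Atkin--Lehner theory then locate points of the Newton polygon at classical weights, and these are transported to other weights. Diao and Yao \cite{DY} extend the method to the Coleman--Mazur eigencurve. These works prove more than we do: they treat whole annuli, and for odd $p$ they cover all $m\geq2$. The separation of the integral slopes in Theorem~\ref{T:B}(2), and the use of the indices $n^\pm$ in its proof, also come from \cite{LWX}. What is new here is the proof.

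Several ingredients are borrowed. Isolating $z\mapsto pz$ is the usual way to see that $U_p$ is compact \cite{Bu}, and the description by explicit matrices follows \cite{Ja,WXZ}. On classical forms, $\tau'\tau=p$ is the familiar Atkin--Lehner relation. Its weight two case is \cite[Proposition~6.5]{WXZ}, whose character sum we reuse. Reading slopes from a diagonal matrix times a matrix with controlled upper left minors goes back at least to \cite{BC,BK}.

\subsection{Structure of the paper}
Section~\ref{S:forms} contains the definitions. Section~\ref{S:factor} factors $U_p$, and Section~\ref{S:slopes} proves Theorem~\ref{T:A}. Theorem~\ref{T:B} is deduced in Section~\ref{S:weight two}.

\subsection*{Conventions}
The prime $p=2$ is allowed, and then $\omega$ is the nontrivial character modulo $4$. We write $\calO=\calO_{\CC_p}$ and $\gothm$ for its maximal ideal. A matrix or series is \emph{integral} if its coefficients lie in $\calO$. Matrices act on columns, and indices begin at $0$. Results of \cite{WXZ} and \cite{LWX} are numbered as in the arXiv versions.

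\section{Automorphic forms over a boundary disk}\label{S:forms}

\subsection{Setup}
Fix $m\geq3$ and a character $\psi$ of $\ZZ_p^\times$ of conductor $p^m$. Put $D_f=D\otimes\AAA_f$ and identify $D\otimes\QQ_p$ with $\mathrm M_2(\QQ_p)$. We use two groups and a monoid:
\[
I=\MATRIX{\ZZ_p^\times}{\ZZ_p}{p^m\ZZ_p}{\ZZ_p^\times}
\ \subset\
J=\MATRIX{\ZZ_p^\times}{\ZZ_p}{p^{m-1}\ZZ_p}{\ZZ_p^\times}
\ \subset\
\Sigma=\MATRIX{\ZZ_p}{\ZZ_p}{p^{m-1}\ZZ_p}{\ZZ_p^\times}\cap\GL_2(\QQ_p).
\]
For $\gamma=\Matrix abcd\in\Sigma$ put $\psi(\gamma)=\psi(d)$. This is a character on $I$, though not on $J$. Let $K=K^pI$ be a compact open subgroup of $D_f^\times$, and let $g_0,\dots,g_{t-1}$ represent $D^\times\backslash D_f^\times/K$.

\begin{hypothesis}\label{H:small}
Each group $g_r^{-1}D^\times g_r\cap K$ is contained in $\{\pm1\}$, and $\psi(-1)=1$ if $-1\in K$.
\end{hypothesis}

In \cite{WXZ} these groups are required to be trivial.

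\subsection{The coefficient module}
Fix $w\in\calO$. The monoid $\Sigma$ acts on the right on the Tate algebra $\calA=\CC_p\langle z\rangle$ by
\[
(h|\gamma)(z)=\langle d\rangle^w\Big(1+\frac cdz\Big)^w\,h\Big(\frac{az+b}{cz+d}\Big).
\]
We have left $\psi$ out of this formula, and this is why all of $J$ acts. For $e\in\calO$ and $n\geq1$, the coefficient of $z^n$ in $(1+cz/d)^e$ has valuation at least $2n-v(n!)\geq n+1$, because $p^2\mid c$. Taking $e=w-j$ gives the only estimate that we need:
\begin{equation}\label{E:estimate}
z^j|\gamma\ \in\ \langle d\rangle^w\Big(\frac{az+b}{d}\Big)^j\big(1+p^2z\,\calO\llbracket pz\rrbracket\big),
\qquad\text{where }\langle d\rangle^w\in1+p\calO .
\end{equation}

\subsection{Overconvergent and classical forms}\label{SS:forms}
Let $\Sigma$ act on the right on all functions $\varphi:D^\times\backslash D_f^\times/K^p\to\calA$ by $(\varphi|\gamma)(g)=\varphi(g\gamma^{-1})|\gamma$. The space of overconvergent forms of weight $x\psi\langle x\rangle^w$ is
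\[
S=S_w=\{\varphi\ :\ \varphi|u=\psi(u)^{-1}\varphi\ \text{ for all }u\in I\}.
\]
The condition says that $\varphi(gu)=\psi(u)\,\varphi(g)|u$, so this is the space $S^{D,\dagger}(K;x\psi\langle x\rangle^w)$ of \cite[\S3.2]{WXZ}. The $U_p$-operator is
\[
U_p\varphi=\sum_{j=0}^{p-1}\varphi|v_j,\qquad v_j=\MATRIX p0{jp^m}1 .
\]

Let $w=k-1$ with $k\geq1$ an integer, and let $\varepsilon=\psi\omega^{1-k}$. Then $\psi(\gamma)\,h|\gamma=\varepsilon(d)(cz+d)^{k-1}h(\frac{az+b}{cz+d})$. The forms with values in polynomials of degree $<k$ make up the $U_p$-stable subspace $S^D_{k+1}(K;\varepsilon)$ of \emph{classical forms}. Every $\varepsilon$ of conductor $p^m$ arises in this way, from $\psi=\varepsilon\omega^{k-1}$.

\section{Factoring the $U_p$-operator}\label{S:factor}

\subsection{Two trace maps}
Put
\[
\eta=\MATRIX p001,\qquad
I'=\eta I\eta^{-1}=\MATRIX{\ZZ_p^\times}{p\ZZ_p}{p^{m-1}\ZZ_p}{\ZZ_p^\times},\qquad
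u_i^+=\MATRIX1i01,\qquad u_j^-=\MATRIX10{jp^{m-1}}1 .
\]
Then $I'\subset J$, and $\psi$ is a character on $I'$. Define $S'$ in the same way as $S$, with $I'$ in place of $I$. We have
\[
I'=\coprod_{j=0}^{p-1}(I\cap I')u_j^-,\qquad I=\coprod_{i=0}^{p-1}(I\cap I')u_i^+,
\]
and $\psi$ is $1$ on these representatives. Summing over the cosets therefore gives maps
\[
\tau:S\to S',\quad\varphi\mapsto\sum_{j=0}^{p-1}\varphi|u_j^-,
\qquad\qquad
\tau':S'\to S,\quad\varphi'\mapsto\sum_{i=0}^{p-1}\varphi'|u_i^+ .
\]

\begin{proposition}\label{P:traces}
For $\varphi\in S$ we have $U_p\varphi=(\tau\varphi)|\eta$ and $\tau'\tau\varphi=p\varphi$.
\end{proposition}

\begin{proof}
The first identity holds because $v_j=u_j^-\eta$. For the second, put $c=jp^{m-1}$ and note that
\[
u_j^-u_i^+=\MATRIX{1-ic}{i}{-ic^2}{1+ic}u_j^- .
\]
The displayed matrix lies in $I$. Hence
\[
\tau'\tau\varphi=\sum_{j=0}^{p-1}\Big(\sum_{i=0}^{p-1}\psi(1+ijp^{m-1})^{-1}\Big)\varphi|u_j^- .
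\]
Since $\psi$ has conductor $p^m$, the map $a\mapsto\psi(1+ap^{m-1})$ is a nontrivial character of $\ZZ/p\ZZ$. So the inner sum is $p$ for $j=0$ and is zero otherwise.
\end{proof}

\begin{notation}\label{N:coordinates}
By Hypothesis~\ref{H:small}, evaluation at the $g_r$ identifies $S$ with $\calA^t$, and evaluation at the $g_r\eta^{-1}$ identifies $S'$ with $\calA^t$. We order the monomial basis of $\calA^t$ by degree. An operator is then an infinite matrix $L$ with $t\times t$ blocks $L_{ij}$, where $L_{ij}$ maps degree $j$ to degree $i$. We write $L^{[n]}=(L_{ij})_{i,j<n}$.

Let $G$ and $G'$ be the matrices of $\tau$ and $\tau'$, and let $\Pi=\Diag(1,p,p^2,\dots)$, with scalar $t\times t$ blocks.
\end{notation}

\begin{corollary}\label{C:matrices}
The matrix of $U_p$ is $\Pi G$, and $G'G=p$. Both $G$ and $G'$ are integral, and their blocks below the diagonal are divisible by $p^2$.
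\end{corollary}

\begin{proof}
For $\varphi'\in S'$, the series $(\varphi'|\eta)(g_r)$ is obtained from $\varphi'(g_r\eta^{-1})$ by $z\mapsto pz$. So the first sentence restates Proposition~\ref{P:traces}.

If $g_r\eta^{-1}(u_j^-)^{-1}\in D^\times g_sK^pu$ with $u\in I$, then the $j$th term of $(\tau\varphi)(g_r\eta^{-1})$ is $\psi(u)\,\varphi(g_s)|uu_j^-$. Likewise, if $g_r(u_i^+)^{-1}\in D^\times g_s\eta^{-1}K^pu'$ with $u'\in I'$, then the $i$th term of $(\tau'\varphi')(g_r)$ is $\psi(u')\,\varphi'(g_s\eta^{-1})|u'u_i^+$. Thus each component $\calA\to\calA$ of $\tau$ or $\tau'$ is a finite sum of operators
\begin{equation}\label{E:entries}
h\longmapsto\zeta\cdot h|\gamma,\qquad\text{with $\zeta$ a value of $\psi$ and $\gamma\in J$.}
\end{equation}
By \eqref{E:estimate}, such an operator is integral and does not raise degrees modulo $p^2$.
\end{proof}

\section{Bounding the slopes}\label{S:slopes}

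\subsection{Characteristic series}\label{SS:series}
For $1\leq k<\infty$ put $P^{[k]}(X)=\det(1-X\Pi^{[k]}G^{[k]})$. When $w=k-1$, this is $\det(1-XU_p)$ on the classical forms. The $i$th block row of $\Pi G$ is divisible by $p^i$, so $U_p$ is compact on $S$. By \cite[\S5]{Se}, its characteristic series $P^{[\infty]}(X)$ is entire and is the coefficientwise limit of the $P^{[k]}(X)$. For each $k\leq\infty$ we can therefore write $P^{[k]}(X)=\prod_i(1-\beta_iX)$, with slopes $a_i=v(\beta_i)$ satisfying $0\leq a_0\leq a_1\leq\cdots$.

The next statement contains Theorem~\ref{T:A}. Its proof uses only Corollary~\ref{C:matrices}.

\begin{theorem}\label{T:slopes}
Let $1\leq k\leq\infty$. For every integer $n$ with $1\leq n\leq k$, the slopes of $P^{[k]}$ satisfy
\[
\#\{i:a_i<n\}\leq nt\leq\#\{i:a_i\leq n\}
\qquad\text{and}\qquad
\sum_{i<nt}a_i=\binom n2t+v(\det G^{[n]}).
\]
In particular, $\lfloor i/t\rfloor\leq a_i\leq\lfloor i/t\rfloor+1$ for all $i<kt$.
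\end{theorem}

\begin{proof}
Suppose first that $k$ is finite. Separating the degrees $<n$ from the others, write
\[
G^{[k]}=\MATRIX ABCF,\qquad p^{-n}\Pi^{[k]}=\MATRIX{\Pi_-}00{\Pi_+}.
\]
Here $A=G^{[n]}$, $C\equiv0\pmod{p^2}$, $\Pi_-=\Diag(p^{-n},\dots,p^{-1})$, and $\Pi_+=\Diag(1,p,\dots)$. The upper left corner of $G'G=p$ gives $G'^{[n]}A\equiv p\pmod{p^2}$. That is,
\begin{equation}\label{E:corner}
G'^{[n]}A=pV\quad\text{with }V\equiv1\pmod p .
\end{equation}
So $A$ is invertible and $pA^{-1}=V^{-1}G'^{[n]}$ is integral. Hence so is
\begin{equation}\label{E:R}
R:=(\Pi_-A)^{-1}=V^{-1}G'^{[n]}\Diag(p^{n-1},\dots,p,1).
\end{equation}

Multiply the upper block row of $1-p^{-n}X\Pi^{[k]}G^{[k]}$ on the left by $R$, and then conjugate by $\Matrix p001$. This gives
\[
\det R\cdot P^{[k]}(p^{-n}X)
=\det\MATRIX{R-X}{-X\,(pA^{-1})B}{-X\,\Pi_+C/p}{1-X\Pi_+F}.
\]
All four blocks are integral, and the lower left one is divisible by $p$. So the left-hand side is integral, and
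\begin{equation}\label{E:key}
\det R\cdot P^{[k]}(p^{-n}X)\equiv\det(R-X)\,\det(1-XG_{nn})\pmod p,
\end{equation}
where the last factor is omitted if $k=n$. Neither $R$ nor the right-hand side depends on $k>n$, so \eqref{E:key} also holds for $k=\infty$.

Let $f$ be the reduction of \eqref{E:key} modulo $\gothm$. It is the product of a polynomial of degree exactly $nt$ and a polynomial with constant term $1$. Hence $f\neq0$ and
\[
\mathrm{ord}_{X=0}f\leq nt\leq\deg f .
\]
On the other hand, the left-hand side of \eqref{E:key} equals
\[
\xi\prod_{a_i<n}(p^n\beta_i^{-1}-X)\prod_{a_i\geq n}(1-p^{-n}\beta_iX),
\qquad\text{where }\xi=\det R\cdot\prod_{a_i<n}p^{-n}\beta_i .
\]
The two products involving $X$ are integral with nonzero reduction. So $\xi$ is a unit, and
\begin{equation}\label{E:count}
\mathrm{ord}_{X=0}f=\#\{i:a_i<n\},\qquad\deg f=\#\{i:a_i\leq n\}.
\end{equation}
This proves the two inequalities. Together with $v(\xi)=0$ they give
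\[
\sum_{i<nt}(a_i-n)=\sum_{a_i<n}(a_i-n)=-v(\det R)=v(\det\Pi_-)+v(\det A),
\]
which is the formula for the sum.

Finally, let $nt\leq i<(n+1)t$ with $0\leq n<k$. Then $a_i\geq n$ by the first inequality for $n$ (or by integrality if $n=0$), and $a_i\leq n+1$ by the second inequality for $n+1$.
\end{proof}

\section{Comparison with forms of weight two}\label{S:weight two}

To obtain Theorem~\ref{T:B}, it remains to express the quantities of Section~\ref{S:slopes} in terms of weight two. From now on $k=\infty$, and we write
\[
P_w(X)=P^{[\infty]}(X)=\sum_{s\geq0}c_s(w)X^s .
\]
Let $E=\QQ_p(\psi)$. The entries of $G$ lie in $\calO_E\langle w\rangle$ and the limit in Subsection~\ref{SS:series} is uniform in $w$, so $c_s\in\calO_E\langle w\rangle$. The \emph{spectral curve} over $\calW_\psi$ is the zero locus of $P_w(X)$ in $\calW_\psi\times\GG_m$, and the slope of a point $(w,X)$ is $-v(X)$.

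\subsection{The matrices of weight two}
For $n\geq0$ consider the character $\chi_n\Matrix abcd=\omega(a/d)^n$ of $J$. The construction of $\tau$ and $\tau'$, and the proof that $\tau'\tau=p$, use only the action of $J$. We may therefore repeat them with the one-dimensional module $\chi_n$ in place of $\calA$. We obtain matrices $M_n,M_n'\in\mathrm M_t(\calO_E)$, built from the same pairs $(\zeta,\gamma)$ as in \eqref{E:entries}, with
\begin{equation}\label{E:MM}
M_n'M_n=p .
\end{equation}

Since $\chi_n(u_j^-)=1$, the matrix $M_n$ represents $\varphi\mapsto\sum_j\varphi(\,\cdot\,v_j^{-1})$ on the scalar functions satisfying $\varphi(gu)=\psi(u)\chi_n(u)\varphi(g)$ for $u\in I$. These are twists of forms of weight two. Indeed, let $\theta$ be the composite
\[
D_f^\times\xrightarrow{\ \mathrm{Nm}\ }\AAA_f^\times=\QQ_{>0}^\times\times\widehat\ZZ^\times\longrightarrow\ZZ_p^\times\xrightarrow{\ \omega\ }\ZZ_p^\times .
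\]
It is trivial on $D^\times$, on $K^p$, and on each $v_j$, and it equals $\omega(ad)$ on $I$. So multiplication by $\theta^n$ carries $S_2^D(K;\psi\omega^{-2n})$ to the space above, respecting the operators and the integral lattices. Thus $M_n$ is the matrix of $U_p$ on $S_2^D(K;\psi\omega^{-2n})$ in a basis of the integral lattice.

By \eqref{E:MM}, the Hodge slopes $\alpha_{n,r}$ lie in $[0,1]$. Consequently
\begin{equation}\label{E:lambda}
\lambda_{nt}=\binom n2t+\sum_{i<n}v(\det M_i).
\end{equation}

\begin{lemma}\label{L:mod p}
We have
\[
\Pi^{-1}G\Pi\equiv\Diag(M_0,M_1,\dots),\qquad\Pi^{-1}G'\Pi\equiv\Diag(M_0',M_1',\dots)\pmod p .
\]
\end{lemma}

\begin{proof}
The left-hand sides are the matrices of $\tau$ and $\tau'$ with respect to the powers of $y=pz$. For $\gamma\in J$, \eqref{E:estimate} reads
\[
y^j|\gamma\in\langle d\rangle^w\Big(\frac{ay+pb}d\Big)^j\big(1+py\,\calO\llbracket y\rrbracket\big).
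\]
Hence $y^j|\gamma\equiv\chi_j(\gamma)y^j$ modulo $p\calO\llbracket y\rrbracket$.
\end{proof}

\begin{theorem}\label{T:Hodge}
For every $w\in\calO$ we have $v(c_s(w))\geq\lambda_s$ for all $s$, and $\sum_{i<nt}a_i=\lambda_{nt}$ for all $n$.
\end{theorem}

\begin{proof}
Since $p=M_iM_i'=M_i'M_i$, Lemma~\ref{L:mod p} shows that
\[
\Pi^{-1}G\Pi=\Diag(M_i)\,Y,\qquad\Pi^{-1}G'\Pi=\Diag(M_i')\,Y'
\]
with $Y$ and $Y'$ integral. In particular $(\Pi G)^{[k]}$ is conjugate to $\Diag(p^iM_i)^{[k]}\,Y^{[k]}$ for every finite $k$. By the Cauchy--Binet formula, the $s\times s$ minors of this product have valuation at least $\lambda_s$. Letting $k\to\infty$ gives the first assertion.

The same factorizations give
\[
v(\det G^{[n]})\geq\sum_{i<n}v(\det M_i),\qquad v(\det G'^{[n]})\geq\sum_{i<n}v(\det M_i').
\]
The left-hand sides add up to $nt$ by \eqref{E:corner}, and so do the right-hand sides by \eqref{E:MM}. So both are equalities. Now apply Theorem~\ref{T:slopes} and \eqref{E:lambda}.
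\end{proof}

\begin{theorem}\label{T:decomposition}
For $n\geq0$ put $n^-=nt-\nu_{n-1}$ and $n^+=nt+\mu_n$. In the spectral curve over $\calW_\psi$, the loci of slope $<n$ and of slope $\leq n$ are unions of connected components. They are finite and flat over $\calW_\psi$, of degrees $n^-$ and $n^+$ respectively.
\end{theorem}

\begin{proof}
For $n\geq1$, formula \eqref{E:R} shows that modulo $p$ only the last block column of $R$ survives, and that it agrees with that of $G'^{[n]}$. By Lemma~\ref{L:mod p}, the congruence \eqref{E:key} becomes
\begin{equation}\label{E:Q}
\pm\det R\cdot P_w(p^{-n}X)\equiv Q_n(X):=X^{(n-1)t}\det(X-M'_{n-1})\det(1-XM_n)\pmod p .
\end{equation}
Here $v(\det R)=n^2t-\lambda_{nt}$ by Theorem~\ref{T:Hodge}. For $n=0$ we have directly $P_w(X)\equiv Q_0(X):=\det(1-XM_0)\pmod p$. The polynomial $Q_n$ does not depend on $w$. Since $M'_{n-1}=pM_{n-1}^{-1}$, its reduction modulo $\gothm$ has order $n^-$ at $X=0$ and degree $n^+$.

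Choose $\xi_n\in E$ of valuation $n^2t-\lambda_{nt}$ and write $\xi_nP_w(p^{-n}X)=\sum_sf_s(w)X^s$. Applying \eqref{E:Q} at every $w\in\calO$, we see that all $f_s$ lie in $\calO_E\langle w\rangle$, that $f_{n^-}$ and $f_{n^+}$ are units there, and that the Gauss valuation $v(f_s)$ is positive for $s\notin[n^-,n^+]$. Moreover $v(f_s)/s\to\infty$ by Theorem~\ref{T:Hodge}. So there is a rational $\epsilon\in(0,\frac12)$ with
\[
v(f_s)>\epsilon\cdot\mathrm{dist}\big(s,[n^-,n^+]\big)\qquad\text{for all }s\notin[n^-,n^+].
\]
For every $w$, the term of index $n^-$ then strictly dominates the others when $0<v(X)\leq\epsilon$, and the term of index $n^+$ does so when $-\epsilon\leq v(X)<0$.

It follows that no point of the spectral curve has a slope $a$ with $0<|a-n|\leq\epsilon$. So the two loci are unions of connected components. They are the zero loci of $\sum_sf_sX^s$ in the relative disks $v(X)\geq\epsilon$ and $v(X)\geq-\epsilon$. After rescaling $X$ over a finite extension of $E$, the series is distinguished of degree $n^-$ on the first disk and of degree $n^+$ on the second. By Weierstrass division \cite[\S5.2.1]{BGR}, the two coordinate rings are free of these ranks over the ring of functions in $w$. Finiteness and flatness descend to $E$.
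\end{proof}

Taking successive differences of these loci gives Theorem~\ref{T:B}(2). In particular, the locus of slopes in $(n,n+1]$ has degree $t+\mu_{n+1}-\mu_n$, as in \cite[Theorem~6.22]{WXZ}.

\begin{remark}\label{R:coefficient}
It is asserted in \cite[Theorem~6.17(2)]{WXZ} that $c_{nt}\in p^{\lambda_{nt}}\calO\langle w\rangle^\times$. By \eqref{E:Q}, this holds \emph{if and only if} the coefficient of $X^{nt}$ in $Q_n$ is a unit. That is so whenever $\nu_{n-1}=0$ or $\mu_n=0$. Otherwise $nt$ lies in the interior of the segment of slope $n$ of the Newton polygon, and cancellation can occur. What always holds is the corresponding statement at the endpoints $n^\pm$ of that segment, as we saw in the last proof.

Here is a case where cancellation does occur. Let $p=2$, so that $\psi$ and the $\chi_i$ are trivial modulo $\gothm$. The $(r,s)$ entry of $M_i$ and the $(s,r)$ entry of $M_i'$ both reduce to the number of classes in $D^\times\backslash D_f^\times/K^p(I\cap I')$ that lie over the class of $g_s$ at level $I$ and over that of $g_r\eta^{-1}$ at level $I'$. So every $M_i$ reduces to the same matrix $\overline M\in\mathrm M_t(\FF_2)$, and every $M_i'$ reduces to its transpose. If $\det(1-X\overline M)=\sum_ie_iX^i$, the coefficient of $X^{nt}$ in $Q_n$ reduces for $n\geq1$ to
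\[
\sum_ie_i^2=\sum_ie_i=\det(1-\overline M).
\]
Now take $D$ of discriminant $7$, with $K^p$ of type $\Gamma_1(5)$ at $5$ and maximal elsewhere. The groups in Hypothesis~\ref{H:small} are trivial, since their elements have finite order and trace congruent to $2$ modulo $5$. The matrix $\overline M$ is also the reduction of $U_2$ on forms of weight two and trivial character. By Jacquet--Langlands, the newform of weight two and level $14$ contributes the $U_2$-eigenvalue $-1$ there. Hence $\det(1-\overline M)=0$, and $v(c_{nt}(w))>\lambda_{nt}$ for all $n\geq1$ and all $w$. The Newton polygon still passes through $(nt,\lambda_{nt})$, by Theorem~\ref{T:Hodge}.
\end{remark}

\begin{thebibliography}{WXZ17}

\bibitem[BGR84]{BGR}
S. Bosch, U. G\"untzer, and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem[Bu07]{Bu}
K. Buzzard, Eigenvarieties, in \emph{$L$-functions and Galois representations}, London Math. Soc. Lecture Note Ser. \textbf{320} (2007), 59--120.

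\bibitem[BC05]{BC}
K. Buzzard and F. Calegari, Slopes of overconvergent $2$-adic modular forms, \emph{Compos. Math.} \textbf{141} (2005), 591--604.

\bibitem[BK05]{BK}
K. Buzzard and L. J. P. Kilford, The $2$-adic eigencurve at the boundary of weight space, \emph{Compos. Math.} \textbf{141} (2005), 605--619.

\bibitem[CM98]{CM}
R. Coleman and B. Mazur, The eigencurve, in \emph{Galois representations in arithmetic algebraic geometry}, London Math. Soc. Lecture Note Ser. \textbf{254} (1998), 1--113.

\bibitem[DY23]{DY}
H. Diao and Z. Yao, The halo conjecture for $\GL_2$, arXiv:2302.07987.

\bibitem[Ja04]{Ja}
D. Jacobs, \emph{Slopes of compact Hecke operators}, Ph.D. thesis, Imperial College, University of London.

\bibitem[JN19]{JN}
C. Johansson and J. Newton, Extended eigenvarieties for overconvergent cohomology, \emph{Algebra Number Theory} \textbf{13} (2019), 93--158; arXiv:1604.07739.

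\bibitem[LWX17]{LWX}
R. Liu, D. Wan, and L. Xiao, The eigencurve over the boundary of weight space, \emph{Duke Math. J.} \textbf{166} (2017), 1739--1787; arXiv:1412.2584.

\bibitem[Se62]{Se}
J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques, \emph{Publ. Math. IH\'ES} \textbf{12} (1962), 69--85.

\bibitem[WXZ17]{WXZ}
D. Wan, L. Xiao, and J. Zhang, Slopes of eigencurves over boundary disks, \emph{Math. Ann.} \textbf{369} (2017), 487--537; arXiv:1407.0279.

\end{thebibliography}

\end{document}
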